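\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\og}{\omega}
\newcommand{\sqt}{\sqrt{-1}}
\newcommand{\lw}{\Lambda_{\omega}}
\newcommand{\vps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Convergence of the Hermitian-Yang-Mills flow]{A short proof of the convergence of the Hermitian-Yang-Mills flow over compact non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nie and Zhang on the limits of the Hermitian-Yang-Mills flow over a compact Gauduchon and astheno-K\"ahler manifold. Smooth convergence away from a set of codimension four is deduced from two divergence identities and the maximum principle, without a parabolic monotonicity formula or Uhlenbeck's compactness theorem.
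\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, and let $g$ be a Hermitian metric with fundamental form $\og$. The metric is \emph{Gauduchon} if $\pt\bp\og^{n-1}=0$ (\cite{Gau}) and \emph{astheno-K\"ahler} if $\pt\bp\og^{n-2}=0$ (\cite{JY}).

A Hermitian metric $H$ on a holomorphic vector bundle is \emph{Hermitian-Einstein} if its Chern curvature satisfies $\sqt\lw F_H=\lambda\,\Id$ for a real constant $\lambda$. Following Bando and Siu (\cite{BS}), an \emph{admissible} metric on a reflexive sheaf is a smooth Hermitian metric over the locally free locus such that $F_H$ is square integrable and $\lw F_H$ is bounded.

Fix a holomorphic vector bundle $E$ over $X$ and a Hermitian metric $H_0$ on it, with Chern connection $A_0$. The Hermitian-Yang-Mills flow
\[
H^{-1}\frac{\pt H}{\pt t}=-2\big(\sqt\lw F_H-\lambda\,\Id\big),\qquad H(0)=H_0,
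\]
exists for all time, by Donaldson (\cite{Don}) in the K\"ahler case and by Zhang (\cite{Zh}) in general. Complex gauge transformations turn it into a family $A(t)$ of integrable unitary connections on $(E,H_0)$ which solves
\begin{equation}\label{flow}
\frac{\pt A}{\pt t}=\sqt(\bp_A-\pt_A)\lw F_A,\qquad A(0)=A_0 .
\end{equation}

For a K\"ahler metric, (\ref{flow}) is the Yang-Mills flow, whose limits were studied in \cite{DW,HT,Sib}. McNamara and Zhao (\cite{MZ}) treated Gauduchon surfaces. In all dimensions, Nie and Zhang (\cite{NZ}) obtained the following result, on which the recent papers \cite{CLZZ,ZZ} build.

\begin{thm}\label{main}
Assume that $\pt\bp\og^{n-1}=\pt\bp\og^{n-2}=0$, and let $A(t)$ be the global smooth solution of (\ref{flow}). Every sequence $t_k\to\infty$ has a subsequence, still written $t_k$, with the following properties.
\begin{enumerate}
\item There is a closed set $\Sigma\subset X$ with $\mathcal H^{2n-4}(\Sigma)<\infty$ such that, modulo gauge transformations, $A(t_k)$ converges in $C^\infty_{loc}(X\setminus\Sigma)$ to an integrable unitary connection $A_\infty$ on a Hermitian bundle $(E_\infty,H_\infty)$, and
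\[
D_{A_\infty}\lw F_{A_\infty}=0 .
\]
\item The holomorphic bundle $(E_\infty,\bp_{A_\infty})$ extends to a reflexive sheaf on $X$, and there is a holomorphic orthogonal splitting
\[
(E_\infty,H_\infty,A_\infty)=\bigoplus_{i=1}^l(E^i_\infty,H^i_\infty,A^i_\infty)
\]
into reflexive sheaves with admissible Hermitian-Einstein metrics.
\end{enumerate}
\end{thm}

Convergence modulo gauge has its usual meaning (see \cite{CW,Wal}): there are unitary isomorphisms $\sigma_k:E_\infty\to E$, defined over any given compact subset of $X\setminus\Sigma$ for large $k$, such that $\sigma_k^*A(t_k)\to A_\infty$ smoothly on that subset.

The proof in \cite{NZ} follows Hong and Tian (\cite{HT}). It treats (\ref{flow}) as a perturbed Yang-Mills flow, carries the torsion terms through a monotonicity formula weighted by the backward heat kernel, and then applies the parabolic mean value inequality and Uhlenbeck's weak compactness theorem. The other known route, used in the K\"ahler case in \cite{DW,Sib}, starts from Uhlenbeck's compactness theorem for integrable connections with bounded mean curvature (\cite{Uh,UY}). That theorem rests on Coulomb gauges and $L^p$ estimates, and gives only weak convergence.

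Our proof measures the energy on one time slice at a time. Since $\lw F_A$ is bounded, one divergence identity compares the normalized energy at different radii, and another compares it at different times. Small energy at a single time then bounds the curvature and all its derivatives, so radial gauges suffice to pass to the limit. The maximum principle is the only PDE theorem used for part (1). For part (2) we use, as earlier proofs do, the sheaf extension theorem of Bando and Siu. We quote only the part of it that does not depend on the base metric. The regularity of the extended metric over a non-K\"ahler base, stated in \cite{NZ} by analogy with the K\"ahler case, is proved here.

Several of the ingredients have earlier sources. Monotonicity in the radius under a mean curvature bound goes back to \cite{Uh,UY} and is a relative of Price's formula (\cite{Pr}). The identity in time is the Bott-Chern variation formula used in \cite{Don}. Oliveira and Waldron (\cite{OW}) used a bound on one curvature component to extend the parabolic monotonicity formula on K\"ahler and special holonomy manifolds, and Lemma \ref{time} is an elementary estimate in the same spirit. The derivative estimates are of Bernstein-Shi type (\cite{Shi,Wei}), the point selection is Schoen's (\cite{Sch}, see also \cite{Nak}), and our use of the weak Harnack inequality for a system is close to Caffarelli's (\cite{Caf}).

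Section 2 contains the estimates along the flow, and Section 3 the proof of Theorem \ref{main}.

\section{The heat flow and some basic estimates}

Write $\og=\sqt g_{i\bar j}dz^i\wedge d\bar z^j$ and $dV=\og^n/n!$, and put
\[
F=F_{A(t)}=F_{i\bar j}\,dz^i\wedge d\bar z^j,\qquad K=\sqt\lw F=g^{i\bar j}F_{i\bar j}.
\]
Then $F_{i\bar j}^*=F_{j\bar i}$. Let $\nabla$ be the connection induced by $A(t)$ and the Chern connection of $g$, and let
\[
L=g^{p\bar q}(\nabla_p\nabla_{\bar q}+\nabla_{\bar q}\nabla_p).
\]
On functions $L=2\sqt\lw\pt\bp$. For an $\operatorname{End}E$-valued tensor $S$,
\begin{equation}\label{norm}
(\pt_t-L)|S|^2=2\operatorname{Re}\langle(\pt_t-L)S,S\rangle-2|\nabla S|^2 .
\end{equation}

Fix $r_0\in(0,1]$ smaller than half the injectivity radius of $X$. We write $B_r(x)$ for the closed geodesic ball, and $P_r(x,t)=B_r(x)\times[t-r^2,t]$ when $t\ge r^2$. Positive constants $c,C$ may change from line to line, but do not depend on points, radii or times.

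\subsection{Basic estimates}

From $\pt_tF=D_A\pt_tA$ and integrability we get $\pt_tF=(\pt_A\bp_A-\bp_A\pt_A)K$, that is,
\begin{equation}\label{Fdot}
\pt_tF_{i\bar j}=(\nabla_i\nabla_{\bar j}+\nabla_{\bar j}\nabla_i)K .
\end{equation}
Since $\pt_AF=\bp_AF=0$, it follows that $\pt_t\tr(F\wedge F)=4\,\pt\bp\tr(KF)$. Recall the pointwise identity
\[
\tr(F\wedge F)\wedge\frac{\og^{n-2}}{(n-2)!}=(|F|^2-|K|^2)\,dV .
\]
By Stokes' formula, every smooth function $\phi$ on $X$ therefore satisfies
\begin{equation}\label{BC}
\frac{d}{dt}\int_X\phi\,(|F|^2-|K|^2)\,dV=\frac{4}{(n-2)!}\int_X\tr(KF)\wedge\pt\bp(\phi\,\og^{n-2}).
\end{equation}

\begin{lemma}\label{global}
Along the flow,
\[
|K|\le C,\qquad \int_0^\infty\!\!\int_X|\nabla K|^2\,dV\,dt\le C,\qquad \int_X|F|^2\,dV\le C .
\]
\end{lemma}

\begin{proof}
The trace of (\ref{Fdot}) is $\pt_tK=LK$, so (\ref{norm}) gives
\begin{equation}\label{K}
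(\pt_t-L)|K|^2=-2|\nabla K|^2 .
\end{equation}
The first bound follows from the maximum principle. The second follows by integration, because $\int_XLu\,dV=0$ for every function $u$ when $\pt\bp\og^{n-1}=0$. Finally, $\int_X(|F|^2-|K|^2)\,dV$ is constant by (\ref{BC}) with $\phi=1$, because $\pt\bp\og^{n-2}=0$.
\end{proof}

\begin{lemma}\label{deriv}
Let $r\le r_0$. If $|F|\le4r^{-2}$ on $P_r(x,t)$, then $|\nabla^mF|\le C_mr^{-2-m}$ on $P_{r/2}(x,t)$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Let $\tau$ stand for any tensor built from the torsion and curvature of $g$ and their covariant derivatives, and let $*$ denote a contraction. Write $\mathcal R_m$ for any sum of terms
\[
\nabla^aF*\nabla^bF\quad(a+b=m),\qquad \tau*\nabla^aF\quad(a\le m+1).
\]
By the Bianchi identity, exchanging two indices of the same type in $\nabla F$ costs a term $\tau*F$. Commuting two derivatives of $F$ costs $\mathcal R_0$. Hence
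\[
(\nabla_i\nabla_{\bar j}+\nabla_{\bar j}\nabla_i)F_{p\bar q}=(\nabla_{\bar q}\nabla_p+\nabla_p\nabla_{\bar q})F_{i\bar j}+\mathcal R_0 .
\]
Contracting with $g^{p\bar q}$ and using (\ref{Fdot}), we get $(\pt_t-L)F=\mathcal R_0$. Since $\pt_tA$ is a contraction of $\nabla F$, the commutator $[\pt_t-L,\nabla]$ applied to $\nabla^{m-1}F$ has the form $\mathcal R_m$. By induction,
\begin{equation}\label{evol}
(\pt_t-L)\nabla^mF=\mathcal R_m .
\end{equation}

Multiplying $g$ and $t$ by $r^{-2}$ preserves the flow equation and does not increase $|\tau|$, so we may take $r=1$. Put $u_m=|\nabla^mF|^2$ and $Q_m=P_{1/2+2^{-m-1}}(x,t)$. By hypothesis $u_0\le16$ on $Q_0$. Suppose that $u_0,\dots,u_{m-1}\le C$ on $Q_{m-1}$. On this set (\ref{norm}) and (\ref{evol}) give
\[
(\pt_t-L)u_{m-1}\le-u_m+C,\qquad(\pt_t-L)u_m\le-u_{m+1}+C(1+u_m).
\]
Take a cut-off function $0\le\chi\le1$ with $\|\chi\|_{C^2}\le C$ which equals $1$ on $Q_m$ and vanishes on the parabolic boundary of $Q_{m-1}$. Then
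\[
(\pt_t-L)(\chi^2u_m)\le-\chi^2u_{m+1}+8\chi|d\chi|\sqrt{u_mu_{m+1}}+C(1+u_m)\le C'(1+u_m).
\]
So $w=\chi^2u_m+C'u_{m-1}$ satisfies $(\pt_t-L)w\le C$ on $Q_{m-1}$, and $w\le C$ on its parabolic boundary. The maximum principle gives $u_m\le C$ on $Q_m$.
\end{proof}

If $n=1$, then $|F|=|K|$ is bounded, Lemma \ref{deriv} applies everywhere, and the proof in Section 3 works with $\Sigma=\emptyset$. From now on $n\ge2$.

\subsection{Monotonicity formula}

Define the normalized energy at time $t$ by
\[
\Theta(x,r,t)=r^2+r^{4-2n}\int_{B_r(x)}|F|^2(\cdot,t)\,dV .
\]
The term $r^2$ is included to absorb error terms.

\begin{lemma}\label{radius}
If $0<\rho\le r\le r_0$, then $\Theta(x,\rho,t)\le C\,\Theta(x,r,t)$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates centred at $x$, on a ball of uniform size, in which $|g_{i\bar j}-\delta_{ij}|\le C|z|$. In this proof we use Euclidean measures and sum over repeated indices. Let $D_j$ be the covariant derivative on $\operatorname{End}E$ along $\pt/\pt z^j$, so that the Bianchi identity reads $D_jF_{l\bar p}=D_lF_{j\bar p}$. Put
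\[
K_0=F_{j\bar j},\qquad f=\tr(F_{j\bar p}F_{p\bar j}),\qquad S_{l\bar j}=\tr(F_{l\bar p}F_{p\bar j}-F_{l\bar j}K_0),
\]
and let $e=S_{j\bar j}=f-|K_0|^2$. Then
\[
\pt_jS_{l\bar j}=\tr\big((D_lF_{j\bar p})F_{p\bar j}+F_{l\bar p}D_pK_0-(D_lK_0)K_0-F_{l\bar j}D_jK_0\big)=\tfrac12\pt_le ,
\]
and consequently
\[
\pt_j\big(z^je-2z^lS_{l\bar j}\big)=(n-2)e .
\]
With $w_p=z^lF_{l\bar p}$ and $|w|^2=\tr(w_pw_p^*)$, we also have
\[
z^l\bar z^jS_{l\bar j}=|w|^2-\tr(\bar z^jw_jK_0)\ge|w|^2-|z||w||K_0|\ge-\tfrac14|z|^2|K_0|^2 .
\]
The divergence theorem now gives
\begin{equation}\label{div}
(2n-4)\int_{|z|<s}\big(f-|K_0|^2\big)=\frac1s\int_{|z|=s}\big(s^2e-2z^l\bar z^jS_{l\bar j}\big)\le s\int_{|z|=s}f .
\end{equation}

Since $K$ is bounded, $|K_0|^2\le C+C|z|^2f$. By (\ref{div}), the function $\theta(s)=s^2+s^{4-2n}\int_{|z|<s}f$ satisfies
\[
\theta'(s)\ge-(2n-4)s^{3-2n}\int_{|z|<s}|K_0|^2\ge-Cs\,\theta(s).
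\]
Thus $e^{Cs^2}\theta(s)$ is nondecreasing. The function $f$ is uniformly comparable to $|F|^2$, and Euclidean balls and measures are uniformly comparable to those of $g$. This proves the lemma when $\rho\le cr$ for a small fixed $c$. When $cr\le\rho\le r$ it is trivial.
\end{proof}

\begin{lemma}\label{time}
If $2r\le r_0$ and $|s-t|\le r^2$, then $\Theta(x,r,s)\le C\,\Theta(x,2r,t)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{radius} and \ref{global}, $\Theta(x,2r,\cdot)\le C\,\Theta(x,r_0,\cdot)\le C$. The Cauchy-Schwarz inequality then gives $\int_{B_{2r}(x)}|F|\,dV\le Cr^{2n-2}$ at all times. Take a cut-off function $0\le\phi\le1$ supported in $B_{2r}(x)$, equal to $1$ on $B_r(x)$, with $\|\phi\|_{C^2}\le Cr^{-2}$. Since $K$ is bounded, the right side of (\ref{BC}) is at most $Cr^{2n-4}$ in absolute value. Integrating between $s$ and $t$, we obtain
\[
\int_{B_r(x)}|F|^2(\cdot,s)\,dV\le\int_{B_{2r}(x)}|F|^2(\cdot,t)\,dV+Cr^{2n}+Cr^{2n-2}.
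\]
Multiply by $r^{4-2n}$.
\end{proof}

\subsection{Small energy regularity}

\begin{thm}\label{small}
There is $\vps_0>0$ with the following property. If $4r\le r_0$, $t\ge r^2$ and $\Theta(x,4r,t)<\vps_0$, then
\[
|\nabla^mF|\le C_mr^{-2-m}\quad\text{on }P_{r/4}(x,t),\ \text{for every }m\ge0 .
\]
\end{thm}

\begin{proof}
On $P_r(x,t)$ put $\delta(y,s)=r-\max\{d(x,y),\sqrt{t-s}\}$, and let $(y,s)$ be a maximum point of $\delta^2|F|$. If the maximum is at most $4$, then $|F|\le4(r/2)^{-2}$ on $P_{r/2}(x,t)$, and Lemma \ref{deriv} finishes the proof.

Otherwise $\rho=|F(y,s)|^{-1/2}$ is less than $\delta(y,s)/2$. Then $P_\rho(y,s)\subset P_r(x,t)$, and $\delta\ge\delta(y,s)/2$ on $P_\rho(y,s)$. By maximality $|F|\le4\rho^{-2}$ there, so Lemma \ref{deriv} gives $|\nabla F|\le C\rho^{-3}$ on $P_{\rho/2}(y,s)$. Hence $|F|(\cdot,s)\ge\frac12\rho^{-2}$ on a ball $B_{c\rho}(y)$, and $\Theta(y,c\rho,s)\ge c'$ for a constant $c'>0$. Using Lemma \ref{radius}, the inclusion $B_r(y)\subset B_{2r}(x)$ and Lemma \ref{time} in turn, we find
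\[
c'\le C\,\Theta(y,r,s)\le C\,\Theta(x,2r,s)\le C\,\Theta(x,4r,t)<C\vps_0 .
\]
This is impossible if $\vps_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the extension results needed for part (2). The first is a theorem of Bando and Siu, which we use only on a Euclidean ball.

\begin{thm}[{\cite[Theorem 2(a)]{BS}}]\label{BS}
Let $U\subset\mathbb C^n$ be an open ball and $Z\subset U$ a relatively closed set of locally finite $\mathcal H^{2n-4}$ measure. Let $(V,h)$ be a Hermitian holomorphic vector bundle on $U\setminus Z$ whose curvature is locally square integrable on $U$. Then $V$ extends to a reflexive coherent sheaf on $U$, and $\log^+h(s,s)\in W^{1,2}_{loc}$ for every local section $s$ of this sheaf.
\end{thm}

We also use two classical facts about the scalar elliptic operator $L$ in a coordinate ball.
\begin{itemize}
\item[(E1)] Let $w\in W^{1,2}_{loc}$. If $Lw\ge-C$ weakly, then $w$ is locally bounded above. If $Lw\le C$ weakly and $w\ge0$ on a ball of radius $4r$, then the mean of $w$ over the concentric ball of radius $2r$ is at most $C'(\inf w+r^2)$, where the essential infimum is taken over the concentric ball of radius $r$ (\cite[Theorems 8.17, 8.18]{GT}).
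\item[(E2)] Let $Q(z,h,dh)$ be a polynomial of degree two in $dh$ with coefficients smooth in $(z,h)$. Then every continuous $W^{1,2}$ weak solution of the system $Lh=Q(z,h,dh)$ is smooth (\cite[Chapter 8]{LU}, see also \cite{Gia}).
\end{itemize}

\begin{prop}\label{ext}
Let $\Sigma\subset X$ be a closed set which, for all small $r$, can be covered by at most $Cr^{4-2n}$ balls of radius $r$. Let $(V,h)$ be a Hermitian-Einstein bundle on $X\setminus\Sigma$ with square integrable curvature, and let $\iota:X\setminus\Sigma\to X$ be the inclusion. Then $\iota_*V$ is a reflexive coherent sheaf, and $h$ extends to an admissible Hermitian-Einstein metric on it.
\end{prop}

\begin{proof}
We have $\mathcal H^{2n-4}(\Sigma)<\infty$, and local square integrability does not depend on the base metric. So Theorem \ref{BS} applies to $V$ and $V^*$ in coordinate balls. A reflexive sheaf is locally the kernel of a map of free sheaves, and holomorphic functions extend uniquely across closed sets of $\mathcal H^{2n-2}$ measure zero (\cite{Shf}). Hence the local extensions coincide with $\iota_*V$ and $\iota_*V^*$, which are therefore coherent and reflexive.

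It remains to extend $h$ smoothly over a coordinate ball $U$ on which $\iota_*V$ is free. In a holomorphic frame, $h$ is a positive Hermitian matrix on $U\setminus\Sigma$, and the Hermitian-Einstein equation reads
\begin{equation}\label{HE}
Lh=2g^{i\bar j}(\pt_{\bar j}h)h^{-1}\pt_ih-2\lambda h .
\end{equation}
Let $u$ denote any of the functions $v^*hv$ or $v^*h^{-1}v$, where $v\ne0$ is a constant vector. It is the squared norm of a holomorphic section of $V$ or $V^*$, so $\log^+u\in W^{1,2}_{loc}(U)$. By (\ref{HE}), its analogue for $V^*$ and the Cauchy-Schwarz inequality, $L\log u\ge-2|\lambda|$ on $U\setminus\Sigma$.

\emph{The metric is a bounded weak solution.} The $r$-neighbourhood of $\Sigma$ has volume $O(r^4)$. So the Lipschitz functions $\eta_r=\min\{1,(d(\cdot,\Sigma)/r-1)^+\}$, which vanish near $\Sigma$, satisfy $\eta_r\to1$ almost everywhere and $\|d\eta_r\|_{L^2}\to0$. Multiplying test functions by $\eta_r$ shows that a weak inequality $Lw\ge\psi$ on $U\setminus\Sigma$ holds on all of $U$ whenever $w\in W^{1,2}_{loc}(U)$ and $\psi\in L^1_{loc}(U)$.

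In particular $L\log^+u\ge-2|\lambda|$ on $U$, and $u$ is locally bounded by (E1). After shrinking $U$ we thus have $C^{-1}I\le h\le CI$. Scaling $v$ so that $u\ge1$ shows that $u\in W^{1,2}(U)$, and $h\in W^{1,2}(U)$ by polarization. Therefore (\ref{HE}) and the inequality $Lu\ge-C$ hold weakly on $U$.

\emph{The metric is continuous.} Fix $x\in U$. Let $U_r$ be the Euclidean ball of radius $r$ about $x$, and let $M(r)=\sup_{U_r\setminus\Sigma}u$. By (E1) applied to $M(4r)-u$,
\[
\frac1{\Vol(U_{2r})}\int_{U_{2r}}\big(M(4r)-u\big)\le C\big(M(4r)-M(r)+r^2\big)\longrightarrow0\qquad(r\to0).
\]
Thus \emph{each $u$ converges in mean at $x$ to its upper limit at $x$}. By polarization, $h$ converges in mean at $x$ to a Hermitian matrix. This matrix is positive, and after a constant change of frame it is $I$. Then $h^{-1}=I+h^{-1}(I-h)$ also converges in mean to $I$. It follows that every diagonal entry of $h$ and of $h^{-1}$ has upper limit $1$ at $x$. So the nonnegative function $\tr(h+h^{-1}-2I)$ tends to $0$ at $x$, which means that $h\to I$.

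As $x$ was arbitrary, $h$ extends to a continuous positive matrix on $U$. By (E2) the extension is smooth, and it satisfies (\ref{HE}) on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) \emph{Step 1. The singular set.} By Lemma \ref{global} we may pass to a subsequence for which the measures $\mu_k=|F|^2(\cdot,t_k)\,dV$ converge weakly to a finite measure $\mu$. Fix $r_1\le r_0$ with $r_1^2\le\vps_0/2$, and set
\[
\Sigma=\Big\{x\in X:\ \mu(B_r(x))\ge\frac{\vps_0}{2}\,r^{2n-4}\ \text{ for all }0<r\le r_1\Big\}.
\]
Since the balls are closed, $x\mapsto\mu(B_r(x))$ is upper semicontinuous, and $\Sigma$ is closed. For $r\le r_1$, a maximal disjoint family of balls of radius $r$ centred on $\Sigma$ has at most $2\vps_0^{-1}\mu(X)r^{4-2n}$ members, and the doubled balls cover $\Sigma$. So $\Sigma$ satisfies the hypothesis of Proposition \ref{ext}, and $\mathcal H^{2n-4}(\Sigma)<\infty$.

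Let $x\notin\Sigma$. Since $\limsup\mu_k(B)\le\mu(B)$ for closed sets $B$, there is $r\le r_1/4$ such that $\Theta(x,4r,t_k)<\vps_0$ for all large $k$. By Theorem \ref{small}, every $\nabla^mF$ is bounded on $P_{r/4}(x,t_k)$ uniformly in $k$. Since $\pt_t\nabla K=\nabla LK+[\pt_tA,K]$, the function $|\nabla K|^2$ is uniformly Lipschitz in space and time on these cylinders. Its integral over them tends to zero by Lemma \ref{global}. Hence
\begin{equation}\label{DK}
|\nabla K|(x,t_k)\longrightarrow0\qquad\text{for every }x\notin\Sigma .
\end{equation}

\emph{Step 2. Convergence on $X\setminus\Sigma$.} We use a standard patching argument (compare \cite[\S4.4]{DK} and \cite{Wal}). Take a locally finite cover of $X\setminus\Sigma$ by coordinate balls $U_\alpha\Subset X\setminus\Sigma$. Let $e_{\alpha,k}$ be a unitary frame of $E$ over $U_\alpha$ which is $A(t_k)$-parallel along rays from the centre. In this frame the connection form is
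\[
a_{\alpha,k}(z)=\int_0^1s\,F_{sz}(z,\cdot)\,ds .
\]
A $C^{m-1}$ bound for $a_{\alpha,k}$, together with Step 1, gives a $C^m$ bound for the curvature matrix, and hence for $a_{\alpha,k}$. By induction these forms are bounded in every $C^m$. So are the transition matrices $\gamma_{\alpha\beta,k}=e_{\alpha,k}^{-1}e_{\beta,k}$, because they are unitary and
\[
d\gamma_{\alpha\beta,k}=\gamma_{\alpha\beta,k}\,a_{\beta,k}-a_{\alpha,k}\,\gamma_{\alpha\beta,k}.
\]
Along a diagonal subsequence all these data converge smoothly. Their limits define a Hermitian bundle $(E_\infty,H_\infty)$ on $X\setminus\Sigma$, with unitary frames $e_{\alpha,\infty}$, and an integrable unitary connection $A_\infty$ on it.

Let $\{\psi_\alpha\}$ be a partition of unity subordinate to the cover, and put
\[
v_k=\sum_\alpha\psi_\alpha\,e_{\alpha,k}\,e_{\alpha,\infty}^{-1}:E_\infty\longrightarrow E .
\]
In the frames over $U_\beta$, the matrix of $v_k$ is $\sum_\alpha\psi_\alpha\gamma_{\beta\alpha,k}\gamma_{\alpha\beta,\infty}$, which tends smoothly to $I$. So over any compact set $\sigma_k=v_k(v_k^*v_k)^{-1/2}$ is a unitary isomorphism for large $k$, and $\sigma_k^*A(t_k)\to A_\infty$ smoothly. By (\ref{DK}), $D_{A_\infty}\lw F_{A_\infty}=0$.

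\smallskip
(2) The set $X\setminus\Sigma$ is connected, since $\mathcal H^{2n-1}(\Sigma)=0$. The parallel Hermitian endomorphism $\sqt\lw F_{A_\infty}$ therefore has constant eigenvalues $\lambda_1,\dots,\lambda_l$. Its eigenbundles $E^i_\infty$ are parallel and mutually orthogonal, so they split $E_\infty$ holomorphically. The induced metric $H^i_\infty$ is Hermitian-Einstein with constant $\lambda_i$. Its curvature is square integrable, by Lemma \ref{global} and Fatou's lemma. By Proposition \ref{ext}, each $\iota_*E^i_\infty$ is a reflexive sheaf on which $H^i_\infty$ is an admissible Hermitian-Einstein metric. Their direct sum $\iota_*E_\infty$ is the required extension.
\end{proof}

\begin{rem}
The Gauduchon condition was used only to integrate (\ref{K}). For any Hermitian metric there is a smooth function $\varphi>0$ with $\pt\bp(\varphi\,\og^{n-1})=0$ (\cite{Gau}), and integration against $\varphi\,dV$ gives the same bound. Thus the proof establishes Theorem \ref{main} under the single assumption $\pt\bp\og^{n-2}=0$.
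\end{rem}

\end{document}
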